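\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{pb}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Minimizing a Shift of Finite Type is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A shift of finite type has infinitely many presentations, and one would like to
find a small one. We show that the size of the smallest matrix strong shift
equivalent to a given positive $d\times d$ integer matrix is NP-hard to
approximate within $d^{1/2-\delta}$, or within any polynomial of the optimum.
We also settle two problems left open by Schrock and Frongillo. For every $k$,
it is NP-complete to decide whether two vertex shifts are conjugate by a
$k$-block code, and whether a $k$-block conjugacy can bring the number of
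vertices below a given bound.
\end{abstract}
\maketitle

A shift of finite type is the set of biinfinite walks in a finite graph,
together with the shift map; see \cite{LM} for an introduction. Very different
graphs can present conjugate shifts. By a theorem of Williams \cite{W}, they do
so exactly when their adjacency matrices are strong shift equivalent. A recent
preprint \cite{Dec} shows that this relation is decidable for primitive
matrices.

A companion question is to find the smallest graph presenting a given shift.
It comes up, for instance, when one tries to simplify a Markov partition. For
one-sided shifts it is enough to amalgamate states for as long as possible
\cite{W}. For two-sided shifts, it may be necessary to enlarge the graph before
it can be reduced.

The known hardness results restrict the conjugacy. Frongillo \cite{F} proved
that minimization by amalgamations alone is NP-complete, and Schrock and
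Frongillo \cite{SF} extended this to $1$-block codes. They left open the case of
$k$-block codes for $k\geq2$. They also considered the problem of deciding
whether two given graphs are conjugate by a $k$-block code, which they placed
between graph isomorphism and NP.

In this article, we prove that both problems are NP-complete for every $k$. We
then remove the restriction on the conjugacy, and prove that the smallest
presentation is hard even to approximate. This is our main result.

We begin with the definitions and the problems. We then state the theorems and
describe the main reduction. Complete proofs are in the appendices.

\section{Background}

\subsection{Definitions}

Unless stated otherwise, graphs are finite and directed, and may have loops but
no multiple edges. The \emph{vertex shift} $X_G$ is the set of biinfinite walks
in $G$, written as sequences of vertices. A graph is \emph{primitive} if some
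power of its adjacency matrix is positive. A square nonnegative integer matrix
defines a multigraph, and its \emph{edge shift} is the set of biinfinite walks
written as sequences of edges. Entries of matrices are given in binary.

\begin{defn}
A \emph{$k$-block code} is a map of the form
$\phi(x)_i=\Phi(x_{i+j}\cdots x_{i+j+k-1})$, with $j$ fixed. It is a
\emph{conjugacy} if it is bijective.
\end{defn}

Composing with a power of the shift, we always take $j=0$.

\begin{defn}
An \emph{elementary equivalence} between square matrices $A$ and $A'$ is a pair
of nonnegative matrices $R,S$ with $A=RS$ and $A'=SR$. Two matrices are
\emph{strong shift equivalent} (SSE) if they are joined by a chain of elementary
equivalences with integer entries.
\end{defn}

The \emph{nonzero spectrum} of a matrix is the multiset of its nonzero
eigenvalues. It is determined by the traces of the powers of the matrix, and is
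invariant under SSE.

\subsection{Known results}

We use the following facts.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{itemize}
\item \cite{W} Two nonnegative integer matrices have conjugate edge shifts iff
they are SSE.
\item \cite{SF} For fixed $k$, one can test in polynomial time whether a given
$k$-block map is a conjugacy between two given vertex shifts.
\item \cite{BEK} The eigenvalues of two $s\times s$ matrices $P,P'$ can be paired
so that paired eigenvalues differ by at most
$4(\|P\|+\|P'\|)^{1-1/s}\|P-P'\|^{1/s}$, where $\|\cdot\|$ is the Euclidean
operator norm.
\end{itemize}
\end{theorem}

We reduce from three NP-complete problems \cite{GJ}.
\begin{itemize}
\item \textsc{Partition}: given positive integers $s_1,\dots,s_n$ in binary, with
$n\geq 2$ and sum $2B$, is there a subfamily with sum $B$?
\item \textsc{3-Partition}: given positive integers $a_1,\dots,a_{3q}$ in unary,
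with sum $qB$, can they be divided into $q$ groups with sum $B$?
\item \textsc{Clique Cover}: given an undirected graph $\Gamma$ and an integer $q$,
is $c(\Gamma)\leq q$? Here $c(\Gamma)$ is the least number of cliques that
partition the vertices.
\end{itemize}

\subsection{Open problems}

\begin{pb}[$k$-block conjugacy \cite{SF}]\label{pb:conj}
How hard is it to decide, given $G$ and $H$, whether there is a $k$-block
conjugacy from $X_G$ to $X_H$?
\end{pb}

It was known to be in NP and at least as hard as graph isomorphism.

\begin{pb}[$k$-block reduction \cite{SF}]\label{pb:red}
How hard is it to decide, given $G$ and $m$, whether there is a $k$-block
conjugacy from $X_G$ to a vertex shift with at most $m$ vertices?
\end{pb}

NP-completeness was known only for $k=1$.

\begin{pb}[Smallest presentation]\label{pb:min}
How hard is it to compute the least size of a matrix SSE to a given matrix, or
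the least number of vertices of a vertex shift conjugate to a given one?
\end{pb}

We know of no earlier hardness result for Problem~\ref{pb:min}. The closest work
is on the nonnegative inverse eigenvalue problem. Borobia and Canogar \cite{BC}
proved it NP-hard by encoding \textsc{Partition} in a spectrum with a repeated
dominant eigenvalue. Such a spectrum is never that of a primitive matrix. Boyle
and Handelman \cite{BH} characterized the nonzero spectra of primitive real
matrices, but their theorem does not give the least size of a realization.

\section{Results}

\subsection{Block conjugacy}

\begin{theorem}\label{thm:conj}
For every $k\geq1$, $k$-block conjugacy is NP-complete. This holds even for
primitive graphs that are known to be conjugate. The same problem for edge shifts
is NP-hard.
\end{theorem}

\subsection{Block reduction}

\begin{theorem}\label{thm:red}
For every $k\geq1$, $k$-block reduction is NP-complete, even for primitive graphs.
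\end{theorem}

\subsection{The smallest presentation}

\begin{theorem}\label{thm:main}
Given an instance $s_1,\dots,s_n$ of \textsc{Partition} and an integer $L\geq n+4$
in unary, one can compute in polynomial time a positive integer matrix $A$ of size
at most $20nL^2$ with the following properties.
\begin{enumerate}
\item If the instance has a solution, then $A$ is SSE to a positive nonsingular
matrix of size $n+4$.
\item Otherwise, every nonnegative real matrix with the same nonzero spectrum as
$A$ has size greater than $L$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:matrix}
Let $\mu(A)$ be the least size of a matrix SSE to $A$. For positive $d\times d$
integer matrices $A$ and fixed $c,\delta>0$, it is NP-hard to approximate $\mu(A)$
within a factor $\mu(A)^c$, or within a factor $d^{1/2-\delta}$. It is also NP-hard
to decide whether $A$ is SSE to a nonsingular matrix.
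\end{corollary}

\begin{proof}
Take $L=(n+4)^r$ for a large constant $r$. The two cases of
Theorem~\ref{thm:main} differ by a factor greater than $(n+4)^{r-1}$, while
$d\leq(n+4)^{2r+3}$. For the last assertion, the matrix we construct always has
exactly $n+4$ nonzero eigenvalues.
\end{proof}

By the form of (2), the corollary remains true if SSE is replaced by shift
equivalence, or by equality of nonzero spectra. In particular, the least size in
the Boyle--Handelman theorem is hard to approximate, even when one realization is
given.

The hardness does not depend on writing entries in binary:

\begin{corollary}\label{cor:vertex}
For strongly connected graphs $G$, the least number of vertices of a vertex shift
conjugate to $X_G$ is NP-hard to approximate within any constant factor.
\end{corollary}

\section{An overview of the main reduction}

Up to a scalar, the nonzero spectrum of $A$ is
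\[
\Lambda=\{1+\eps,\ 1-\eps,\ -b,\ -b,\ -\theta s_1,\dots,-\theta s_n\},
\qquad b=1-\theta(B+\tfrac12),
\]
where $\theta$ is small and $\eps$ is much smaller. A small nonnegative matrix
whose two top eigenvalues are this close is almost reducible. Its two diagonal
blocks share out the eigenvalues, and each block has nonnegative trace. This
yields a solution of \textsc{Partition}. It is a quantitative form of the trace
argument of \cite{BC}.

There are two further difficulties. We must build $A$ without knowing whether a
solution exists. We must then show that a solution gives a small matrix that is
SSE to $A$, and not just one with the same spectrum.

For the first, we use zero eigenvalues to \emph{divide an eigenvalue between the
two blocks}. Truncating the identity
\[
(1+\alpha/z)^x\,(1+\alpha/z)^{1-x}=1+\alpha/z
\]
at order $K$ gives a $2K\times2K$ matrix whose only nonzero eigenvalue is
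$-\alpha$. Its diagonal blocks have traces $-x\alpha$ and $-(1-x)\alpha$, and it is
block triangular up to an error of order $\alpha^K$. With this many states, every
\emph{fractional} solution of \textsc{Partition} gives a positive matrix. The matrix
$A$ comes from the fractional solution $(\frac12,\dots,\frac12)$.

For the second, the segment from this fractional solution to a true solution gives
a path of similar positive matrices. The path method of Kim and Roush
\cite{KR,BKR} cuts such a path into elementary equivalences. We show that they can
be given a common denominator of polynomial length, which is known before the
solution is. Multiplying by its square gives an SSE. At the end of the path, the
extra states can be removed one at a time.

\section{Conclusion}

Problems~\ref{pb:conj} and~\ref{pb:red} are now classified. For
Problem~\ref{pb:min} we have proved only a lower bound: we do not know whether its
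decision version is in NP. We also do not know whether the exponent $1/2$ in
Corollary~\ref{cor:matrix} can be raised to $1$. Finally, the graphs in
Corollary~\ref{cor:vertex} are periodic, and it would be good to make them
primitive.

\appendix

\section{Block conjugacy}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Membership in NP follows from Theorem~\ref{thm:known}.

For a list $c=(c_1,\dots,c_r)$ of positive integers, define a graph $F(c)$ as
follows. There is a vertex $o$ with a loop. For each $i$ there are $c_i$ vertices
$p$, called \emph{petals}, and a \emph{tail} $t_{i,1},\dots,t_{i,k+1}$, with edges
\[
o\to p\to t_{i,1}\to\dots\to t_{i,k+1}\to o .
\]
This graph is primitive. Its orbits of least period $k+3$ correspond bijectively to
its petals.

Suppose that $c'$ is obtained by dividing $c$ into groups and adding up each group.
Send each tail to the tail of its group, and the petals of each group bijectively
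to the petals of that tail. This is a $1$-block conjugacy from $X_{F(c)}$ to
$X_{F(c')}$, because a point is determined by the petals it visits and the times
at which it visits them.

Given an instance of \textsc{3-Partition}, let $G=F(a_1,\dots,a_{3q})$, and let
$H=F(B,\dots,B)$ with $q$ terms. Both are conjugate to $F(qB)$. If the instance has
a solution, there is a $1$-block conjugacy from $X_G$ to $X_H$.

Conversely, a $k$-block conjugacy induces a bijection on orbits of least period
$k+3$, hence on petals. The orbits of two petals with the same tail in $G$ have a
common word of length $k+1$, so their images have a common edge. In $H$, cycles
through different tails have no common edge. Hence the $a_i$ petals of tail $i$ all
go to petals of one tail $j(i)$. By bijectivity, $\sum_{j(i)=j}a_i=B$ for every $j$.

For edge shifts, use the graphs built for $k+1$. A $1$-block conjugacy of vertex
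shifts gives one of edge shifts, and a $k$-block conjugacy of edge shifts gives a
$(k+1)$-block conjugacy of vertex shifts.
\end{proof}

\section{Block reduction}

We encode a graph in the numbers of orbits joining fixed points. Such encodings
are used for countable shifts in \cite{ST}. The use of private neighbours to
obtain a clique cover goes back to Orlin \cite{O}.

Let $\Gamma$ be an undirected graph on $\{1,\dots,n\}$. The graph $G_0$ has
\emph{sources} $u_1,\dots,u_n$ and \emph{sinks} $w_1,\dots,w_n,w'_1,\dots,w'_n$, each
with a loop. Put
\[
M(u_i,w_i)=3,\qquad M(u_i,w_i')=2,\qquad
M(u_i,w_j)=2\ \text{ if $ij$ is an edge of }\Gamma,
\]
and $M(u,w)=0$ otherwise. Whenever $M(u,w)>0$, add an edge $u\to w$, and add
$M(u,w)-1$ new \emph{middle} vertices $z$ with edges $u\to z\to w$.

Let $\ell=8kn^2+k$. The graph $G$ consists of $G_0$, a path $r_1\to\dots\to r_\ell$,
an edge from every sink to $r_1$, and an edge from $r_\ell$ to every source. It is
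primitive.

\begin{lemma}\label{lem:upper}
There is a $1$-block conjugacy from $X_G$ to a vertex shift with
$4n+c(\Gamma)+\ell$ vertices.
\end{lemma}

\begin{proof}
Take an optimal partition into cliques. For each clique $Z$, take one middle vertex
of each pair $(u_i,w_j)$ with $i,j\in Z$, and merge these into a single vertex. Then,
for each $i$, merge the remaining middle vertices that follow $u_i$. Every path
$u\to z\to w$ through a merged vertex lifts to exactly one path of $G$. So the
quotient map is a conjugacy.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\phi:X_G\to X_H$ is a $k$-block conjugacy, then $H$ has at least
$4n+c(\Gamma)+\ell-4k-2$ vertices.
\end{lemma}

\begin{proof}
The looped vertices of $H$ correspond to the $3n$ fixed points. We denote them by
$\bar u,\bar w$. Let $Y_0=\phi(X_{G_0})$. Its nonconstant points have the form
$\bar u^\infty v\,\bar w^\infty$ with $|v|\leq k$, and they make up at most $5n^2$
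orbits. Let $H_0$ consist of the vertices and edges used by $Y_0$. It has at most
$3n+5kn^2\leq8kn^2$ vertices.

\emph{The long path.} Let $\omega_1\cdots\omega_\lambda$ be the image $\omega$ of the
word $r_1\cdots r_\ell$, where $\lambda=\ell-k+1$. The shift $X_G$ has no orbit of
least period between $2$ and $\ell+1$. So every simple cycle of $H$ other than a loop
has length at least $\ell+2$. The image of the cycle $u_1w_1r_1\cdots r_\ell$ is a
nonconstant closed walk of length $\ell+2$, and must therefore be simple. Thus the
vertices of $\omega$ are distinct.

Every point of $X_G$ outside $X_{G_0}$ contains $r_1\cdots r_\ell$. Therefore
\begin{equation}\label{eq:omega}
\text{every point of $X_H$ contains $\omega$ or lies in $Y_0$.}
\end{equation}
Since $\lambda>8kn^2$, it follows that $X_{H_0}=Y_0$.

\emph{The size of $H_0$.} No nonconstant point of $Y_0$ ends in $\bar u^\infty$ or
begins in $\bar w^\infty$. So, loops apart, no edge of $H_0$ enters a vertex $\bar u$
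or leaves a vertex $\bar w$. Call the other vertices of $H_0$ \emph{inner}. Counting
orbits, $H_0$ has exactly $M(u,w)$ paths from $\bar u$ to $\bar w$ whose intermediate
vertices are all inner.

Call an inner vertex \emph{private to $i$} if $\bar u_i$ is the only source that
reaches it in $H_0$. Call it \emph{shared} if at least two sources reach it. One of
the two paths from $\bar u_i$ to $\bar w'_i$ has an inner vertex. This vertex is
private to $i$, since no other source reaches $\bar w'_i$.

Let $I$ be the set of indices with at least two private vertices. If $i\notin I$, at
most two paths from $\bar u_i$ to $\bar w_i$ avoid the shared vertices. So one of the
three paths contains a shared vertex $v(i)$. If $v(i)=v(j)$ with $i\neq j$, then
$\bar u_i$ reaches $\bar w_j$, so $ij$ is an edge of $\Gamma$. The fibres of $v$ and
the singletons of $I$ thus partition $\Gamma$ into cliques. There are at least
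$n+|I|$ private vertices and at least $c(\Gamma)-|I|$ shared ones. Hence $H_0$ has at
least $4n+c(\Gamma)$ vertices.

\emph{The overlap.} Suppose that $\omega_j$ lies in $H_0$. It can be reached from a
looped vertex in at most $k$ steps. From $\omega_j$, follow $\omega$ to its end, and
continue along the image of $r_1\cdots r_\ell u_1^\infty$. This gives a point
$x^\infty v\,\bar u_1^\infty$ of $X_H$ with $|v|\leq k+(\lambda-j)+(k-1)$.

Apply \eqref{eq:omega}. If the point contains $\omega$, then $\lambda\leq|v|+2$, so
$j\leq2k+1$. If it lies in $Y_0$, it has at most $k+2$ distinct vertices, so
$\lambda-j+1\leq k+2$. Hence at most $3k+3$ vertices of $\omega$ lie in $H_0$, and at
least $\ell-4k-2$ lie outside it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
If $G$ has at most $m$ vertices, the answer is yes. Otherwise, guess $H$ and the
block map and apply Theorem~\ref{thm:known}. So the problem is in NP.

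Given an instance $(\Gamma_0,q)$ of \textsc{Clique Cover}, let $\Gamma$ be the
disjoint union of $4k+3$ copies of $\Gamma_0$, so that $c(\Gamma)=(4k+3)c(\Gamma_0)$.
Put $m=4n+(4k+3)q+\ell$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the answer for
$(G,m)$ is yes iff $c(\Gamma_0)\leq q$.
\end{proof}

\section{The smallest presentation}

Fix $s_1,\dots,s_n$ with sum $2B$, and $L\geq n+4$. Put
\begin{gather*}
K=8L^2+2,\qquad \nu=nK+2,\qquad \tau=\frac1{8B\nu},\qquad
\theta=\nu\tau^2,\qquad \sigma=\frac{\tau^2}2,\\
\eps=\tau^{4L^2},\qquad b=1-\theta(B+\tfrac12),\qquad
\kappa=\frac{\eps^2\sigma}2,\qquad
Q=\begin{pmatrix}1&1\\ \eps^2&1\end{pmatrix}.
\end{gather*}
Then $8B\theta=\tau$, $\nu\sigma=\theta/2$, $\eps^2=\tau^{K-2}$, $\eps<\theta/4$ and
$b>3/4$. The eigenvalues of $Q$ are $1\pm\eps$. As before,
\[
\Lambda=\{1+\eps,\ 1-\eps,\ -b,\ -b,\ -\theta s_1,\dots,-\theta s_n\}.
\]

\subsection{Positive matrices from signed ones}

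We first place a signed matrix inside a positive one, by prescribing the row sums
of each block. This device is classical in the inverse eigenvalue problem \cite{P}.

\begin{defn}
Let $J=J_1\sqcup J_2$ with $|J_1|,|J_2|\leq nK$. A real matrix $C$ indexed by $J$ is
\emph{admissible} if, for all $\beta,\gamma\in\{1,2\}$:
\begin{itemize}
\item[(a)] $C_{vv}\leq0$ for all $v$, and $\sum_{v\in J_\beta}C_{vv}=-\theta B$;
\item[(b)] $C_{uv}\geq-\sigma Q_{\beta\gamma}/2$ for distinct $u\in J_\beta$ and
$v\in J_\gamma$;
\item[(c)] $\sum_{v\in J_\gamma}C_{uv}\leq Q_{\beta\gamma}/2$ for $u\in J_\beta$.
\end{itemize}
\end{defn}

Let $V_\beta=\{g_\beta,h_\beta\}\cup J_\beta$, and put $C_{uv}=0$ when $u\notin J$.
Define a matrix $A(C)$ on $V_1\cup V_2$ by the following formulas, where
$u\in V_\beta$:
\begin{align*}
A(C)_{uv}&=\sigma Q_{\beta\gamma}-[\beta=\gamma]\,C_{vv}+C_{uv}
  &&(v\in J_\gamma),\\
A(C)_{uh_\gamma}&=\sigma Q_{\beta\gamma}+[u=g_\gamma]\,b,\\
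A(C)_{ug_\gamma}&=Q_{\beta\gamma}-\sum_{v\in V_\gamma\setminus\{g_\gamma\}}A(C)_{uv}.
\end{align*}
Here $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise.

On column vectors $f$ we use the coordinates
\[
y_{g_\beta}=f(g_\beta),\qquad
y_v=f(v)-f(g_\beta)\quad(v\in V_\beta\setminus\{g_\beta\}),
\]
in the order $\{g_1,g_2\}$, $J$, $\{h_1,h_2\}$. A matrix has \emph{type $C$} if in
these coordinates it is block upper triangular, with diagonal blocks $Q$, $C$ and
$-bI_2$.

\begin{lemma}\label{lem:host}
If $C$ is admissible, then $A(C)$ has type $C$ and its entries lie in $[\kappa,1]$.
\end{lemma}

\begin{proof}
Let $f'=A(C)f$. For $u\in V_\beta$,
\[
f'(u)=\sum_\gamma Q_{\beta\gamma}\,y_{g_\gamma}+\sum_{v\neq g_1,g_2}A(C)_{uv}\,y_v .
\]
For $u\neq g_\beta$, subtraction gives
$f'(u)-f'(g_\beta)=\sum_{v\in J}C_{uv}y_v-b\,y_{h_\beta}$. So the type is $C$.

By (a) and (b), the entries in the columns $J_\gamma\cup\{h_\gamma\}$ are at least
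$\sigma Q_{\beta\gamma}/2\geq\kappa$. Next, $(|J_\gamma|+1)\sigma\leq\theta/2-\sigma$,
so
\[
A(C)_{g_\gamma g_\gamma}\geq1-(\theta/2-\sigma)-\theta B-b=\sigma .
\]
For $u\neq g_\gamma$, conditions (a) and (c) give
\[
A(C)_{ug_\gamma}\geq Q_{\beta\gamma}\bigl(1-\theta/2-\theta B-\tfrac12\bigr)
\geq Q_{\beta\gamma}/4\geq\kappa .
\]
Finally, the entries of row $u$ in the columns $V_\gamma$ add up to
$Q_{\beta\gamma}\leq1$.
\end{proof}

\subsection{Dividing an eigenvalue}

Let $0<\alpha\leq\tau$ and $x\in[0,1]$, and put
\[
F_x(z)=\sum_{j=0}^K\binom xj\alpha^jz^{K-j}.
\]
Vandermonde's identity gives
\[
F_xF_{1-x}=z^{2K-1}(z+\alpha)+r_x(z),\qquad \deg r_x<K .
\]
As $|\binom xj|\leq1$, the coefficients of $r_x$ are at most
$K\tau^{K+1}\leq\tau^K=2\eps^2\sigma$ in absolute value. Also $r_0=r_1=0$.

In $\mathbb R[z]/(z^{2K-1}(z+\alpha))$, take the basis
\[
(v_1,\dots,v_{2K})=(1,\,z,\dots,z^{K-1},\ F_x,\,zF_x,\dots,z^{K-1}F_x).
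\]
Define the matrix $Z=Z_\alpha(x)$ by $zv_i=\sum_jZ_{ij}v_j$. Then $zv_i=v_{i+1}$ for
$i\neq K,2K$, and
\begin{align*}
zv_K&=v_{K+1}-\sum_{j=1}^K\binom xj\alpha^jv_{K+1-j},\\
zv_{2K}&=r_x-\sum_{j=1}^K\binom{1-x}j\alpha^jv_{2K+1-j}.
\end{align*}
Let $U_\alpha(x)$ express this basis in terms of the monomials. It is unitriangular,
its entries are polynomials in $x$, and
\begin{equation}\label{eq:similar}
Z_\alpha(x)=U_\alpha(x)\,Z_\alpha(0)\,U_\alpha(x)^{-1}.
\end{equation}

Put $\alpha_i=4\theta s_i\leq\tau$. For $x\in[0,1]^n$ with $\sum_ix_is_i=B$, let
\[
C(x)=\tfrac14\bigoplus_{i=1}^nZ_{\alpha_i}(x_i).
\]
The first $K$ indices of each summand belong to $J_1$, and the last $K$ to $J_2$.

\begin{lemma}\label{lem:family}
The matrix $C(x)$ is admissible. The matrix $A(C(x))$ is positive, has size $2\nu$,
and has nonzero spectrum $\Lambda$.
\end{lemma}

\begin{proof}
The $i$-th summand contributes the diagonal entries $-x_i\theta s_i$ to $J_1$ and
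$-(1-x_i)\theta s_i$ to $J_2$. Its other diagonal entries vanish. This gives (a).

The superdiagonal entries of a summand equal $1/4$. Its other nonzero off-diagonal
entries lie in rows $K$ and $2K$. In absolute value they are at most
$\tau^2/4=\sigma/2$ inside $J_1$ or inside $J_2$, and at most $\eps^2\sigma/2$ from
$J_2$ to $J_1$. This gives (b), and also (c) since $K\sigma\leq1$. The remaining
claims follow from Lemma~\ref{lem:host}.
\end{proof}

The matrix of Theorem~\ref{thm:main} is
\[
A=N\cdot A\bigl(C(\tfrac12,\dots,\tfrac12)\bigr),
\]
for an integer $N$ chosen below. Its size is $2\nu=16nL^2+4n+4\leq20nL^2$.

\subsection{From paths to equivalences}

From now on, \emph{polynomial} means bounded by a fixed polynomial in $L+\log B$. The
bounds never depend on a solution of the instance.

Let $D$ be the product of $2B\nu K!$ and of the numerators of all positive differences
of elements of $\Lambda\cup\{0\}$. It can be computed in polynomial time. A matrix over
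$\Z[1/D][t]$ is \emph{tame} if its size and degree are polynomial, and its coefficients
have the form $p/D^e$ with $e$ and the length of the integer $p$ polynomial. Sums and
products of polynomially many tame matrices are tame. So are determinants, and hence
inverses of tame matrices of determinant $1$.

Write $M\approx M'$ if $M$ and $M'$ are joined by a chain of elementary equivalences
with tame rational factors. The chain may have any length, but one polynomial bound
must hold for all its factors.

Call a nonnegative matrix $M$ \emph{balanced} if $M_{uv}\geq\kappa M_{u'v}$ for all
$u,u',v$. This condition is convex. It holds if every column either is zero or has all
its entries in $[\kappa,1]$.

The next lemma is the local step of the path method \cite{KR,BKR}, in a form that
controls denominators.

\begin{lemma}\label{lem:local}
Let $M,M'$ be tame balanced rational matrices of size $d$, and let $\eta$ be the
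largest power of $1/2$ with $\eta\leq\kappa/(6d)$. Suppose that $MU=UM'$, where $U$ is
a tame rational matrix of determinant $1$ and the entries of $U-I$ are at most $\eta/2$
in absolute value. Then $M\approx M'$.
\end{lemma}

\begin{proof}
Let $E$ be the strictly lower triangular matrix with all entries below the diagonal
equal to $1$. Put $W=(I+\eta E)(I+\eta E^T)$ and $V=UW$. Both are tame, of determinant
$1$. The entries of $W-I$ lie in $[0,2\eta]$, and the off-diagonal ones are at least
$\eta$. The entries of $V-W=(U-I)W$ are at most $\eta$ in absolute value. So $V$ and
$W$ are nonnegative.

In the maximum row sum norm, $V-I$ and $W-I$ have norm at most $3d\eta\leq\kappa/2$.
Hence $V^{-1}-I$ and $W^{-1}-I$ have norm at most $\kappa$. Since $M$ and $M'$ are
balanced, $V^{-1}M$ and $W^{-1}M'$ are nonnegative. We obtain two elementary
equivalences from
\[
M=V(V^{-1}M),\qquad (V^{-1}M)V=(W^{-1}M')W,\qquad W(W^{-1}M')=M'.\qedhere
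\]
\end{proof}

\begin{lemma}\label{lem:path}
Let $C$ be a tame rational matrix with eigenvalues among
$0,-\theta s_1,\dots,-\theta s_n$, and let $U(t)$ be tame of determinant $1$. Let
$M(t)$ be tame, and suppose that for every $t\in[0,1]$ it is balanced and has type
$U(t)CU(t)^{-1}$. Then $M(0)\approx M(1)$.
\end{lemma}

\begin{proof}
Pass to the coordinates $y$, and conjugate the middle block by $U(t)$. Both changes of
basis are tame and have determinant $1$. We obtain a block upper triangular matrix
$\tilde M(t)$ with constant block diagonal $\Delta=Q\oplus C\oplus(-bI_2)$.

Let $p_1,p_2,p_3$ be the characteristic polynomials of the three blocks. Their pairwise
resultants are products of nonzero differences of elements of $\Lambda\cup\{0\}$, so
they have tame inverses. By Cramer's rule for the Sylvester matrix, there are tame
polynomials $e_j$ with $e_j\equiv1\pmod{p_j}$ that are divisible by the product of the
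other two $p_i$.

Let $E_j$ be the coordinate projection onto block $j$. The range of
$\tilde ME_j-E_j\Delta$ lies in the sum of the earlier blocks, which $e_j(\tilde M)$
annihilates. Hence $\tilde T=\sum_je_j(\tilde M)E_j$ satisfies
$\tilde M\tilde T=\tilde T\Delta$. Moreover, $\tilde T$ is block upper triangular with
identity diagonal blocks. Returning to the original coordinates, we get a tame $T(t)$
of determinant $1$ with
\[
M(t)T(t)=T(t)\Delta .
\]

Put $t_j=j2^{-m}$ and $U_j=T(t_j)T(t_{j+1})^{-1}$ for $0\leq j<2^m$. Then
$M(t_j)U_j=U_jM(t_{j+1})$. On $[0,1]$, the entries of $T^{-1}$ and of the derivative of
$T$ are bounded by $2$ to a polynomial power. So for some polynomial $m$, every $U_j$ is
as close to $I$ as Lemma~\ref{lem:local} requires. The matrices $U_j$ and $M(t_j)$ are
tame, uniformly in $j$, and that lemma applies to each step.
\end{proof}

In particular, for such a $C$, any two tame balanced rational matrices of type $C$ are
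related by $\approx$: take the segment between them.

\subsection{When there is a solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\xi\in\{0,1\}^n$ satisfy $\sum_i\xi_is_i=B$, and put $x_i(t)=(1-t)/2+t\xi_i$. By
\eqref{eq:similar} and Lemmas~\ref{lem:host}, \ref{lem:family} and~\ref{lem:path},
\[
A\bigl(C(\tfrac12,\dots,\tfrac12)\bigr)\approx A(C(\xi)).
\]

The $i$-th summand of $C(\xi)$ is upper bidiagonal, with superdiagonal entries $1/4$ and
a single nonzero diagonal entry $-\theta s_i$. We delete its other indices one at a
time, working inwards from the two ends. Every matrix obtained in this way is
admissible. At each step we pass from $C$ to $C'$ by deleting an index $v\in J_\gamma$
whose row or column in $C$ is zero. We claim that $A(C)\approx A(C')$.

\emph{Suppose that the row is zero.} Then rows $v$ and $h_\gamma$ of $A(C)$ are equal.
Amalgamate them: delete row $v$, add column $v$ to column $h_\gamma$, and delete column
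$v$. This is an elementary equivalence in which one factor is a $0$--$1$ matrix and the
other is a submatrix of $A(C)$. The new matrix has entries in $[\kappa,1]$. It represents
the restriction of $A(C)$ to the subspace $y_v=y_{h_\gamma}$, so it has type $C'$.
Lemma~\ref{lem:path} joins it to $A(C')$.

\emph{Suppose that the column is zero.} Then column $v$ of $A(C)$ is constant on $V_1$ and
on $V_2$. Add it to column $g_\gamma$, and then replace it by zero. In the coordinates
$y$, this changes only the entries in rows $g_1,g_2$ of column $v$. So the new matrix has
type $C$. It is balanced, and Lemma~\ref{lem:path} joins it to $A(C)$. Deleting its zero
column and the corresponding row is again an elementary equivalence with a $0$--$1$
factor, and the result is $A(C')$.

This proves the claim. Each step starts from a matrix $A(C)$ with $C$ a principal
submatrix of $C(\xi)$, so the bounds do not accumulate. We end with $A(C_*)$, where
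$C_*$ is diagonal with entries $-\theta s_i$. This matrix is positive and nonsingular, of
size $n+4$.

There is thus a polynomial $e$, independent of $\xi$, such that $D^e$ clears the
denominators of every factor in the chain. We take $e$ large enough that it also clears
those of $A(C(\frac12,\dots,\frac12))$. Put $N=D^{2e}$, whether or not the instance has a
solution. Then $A$ is an integer matrix that can be computed in polynomial time.
Replacing each pair $(R,S)$ in the chain by $(D^eR,D^eS)$ gives an SSE from $A$ to
$N\cdot A(C_*)$.
\end{proof}

\subsection{When there is no solution}

\begin{lemma}\label{lem:split}
Suppose that a nonnegative real matrix of size at most $L$ has nonzero spectrum
$\Lambda$. Then $\Lambda$ can be divided into two parts, each of which contains one of
$1\pm\eps$ and has sum at least $-\theta/4$.
\end{lemma}

\begin{proof}
Put the matrix in Frobenius normal form. Each diagonal block that is not nilpotent has a
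positive eigenvalue, so there are one or two such blocks. If there are two, their nonzero
spectra are the required parts. Otherwise, we keep only the one block. After a positive
diagonal similarity, it is an irreducible matrix $P$ of size $s\leq L$ whose row sums all
equal $1+\eps$.

Take a real vector $f$ with $Pf=(1-\eps)f$ and $\max f_i=\max|f_i|=1$. It is orthogonal to
the positive left Perron vector, so it has a negative entry. Put $d_i=1-f_i\geq0$. Then
\[
(Pd)_i=2\eps+(1-\eps)d_i .
\]
Let $\delta=\eps^{1/s}$. Some $d_i$ equals $0$ and another exceeds $1$. So one of the $s$
intervals $(\delta^{j+1},\delta^j]$, $0\leq j<s$, contains no $d_i$. For this $j$, let
$I=\{i:d_i\leq\delta^{j+1}\}$, a nonempty proper subset. For $i\in I$,
\[
\delta^j\sum_{l\notin I}P_{il}\leq(Pd)_i\leq3\delta^{j+1}.
\]

Let $P'$ be obtained from $P$ by erasing the entries from $I$ to its complement. This
removes at most $3\delta$ from each row, and $P'$ is block triangular. Its diagonal block
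on $I$ has spectral radius at least $1-3\delta$. The vector $f^-=\max(-f,0)$ is nonzero,
vanishes on $I$, and satisfies $Pf^-\geq(1-\eps)f^-$. So the other diagonal block has
spectral radius at least $1-\eps$.

We have $\|P\|,\|P'\|\leq2\sqrt s$ and $\|P-P'\|\leq3\delta\sqrt s$. By
Theorem~\ref{thm:known}, the eigenvalues of $P$ and $P'$ can be paired within
\[
16\sqrt s\,\eps^{1/s^2}\leq16\sqrt L\,\tau^4\leq\frac{\theta}{4L},
\]
where we used $\theta\geq16L^2\tau^2$. Divide $\Lambda$ according to the block of $P'$ in
which the partner of each element lies. The Perron root of each block exceeds $3/4$, so it
is paired with one of $1\pm\eps$. Each block has nonnegative trace, so each part has sum at
least $-\theta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Suppose that a realization of size at most $L$ exists. Divide it by $N$ and apply
Lemma~\ref{lem:split}. A part containing both copies of $-b$ would have sum at most
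$1+\eps-2b<-\theta/4$. So each part contains one copy. The numbers $s_i$ in either part then
satisfy
\[
\theta\sum s_i\leq1+\eps-b+\theta/4<\theta(B+1).
\]
Both sums are at most $B$ and their total is $2B$. So the instance has a solution.
\end{proof}

\subsection{Vertex shifts}

\begin{proof}[Proof of Corollary~\ref{cor:vertex}]
Let $\ell$ be least with $2^{\ell-1}>N$. For a positive $d\times d$ integer matrix $M$ with
entries at most $N$, define a graph $G(M)$. Its vertices are $1,\dots,d$ and the triples
$(t,i,a)$ with $1\leq t<\ell$, $1\leq i\leq d$ and $a\in\{0,1,*\}$. We also write
$(\ell,j,*)$ for the vertex $j$. For $a,a'\in\{0,1\}$, the edges are:
\begin{itemize}
\item $i\to(1,i,a)$, and $(t,i,a)\to(t+1,i,a')$ for $t\leq\ell-2$;
\item $(t,j,*)\to(t+1,j,*)$;
\item $(t,i,0)\to(t+1,j,*)$ whenever $2^{t-1}$ occurs in the binary expansion of $M_{ij}$.
\end{itemize}
Discard the vertices that lie on no biinfinite walk. There are exactly $M_{ij}$ paths of
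length $\ell$ from $i$ to $j$. So $X_{G(M)}$ is conjugate to the tower of constant height
$\ell$ over the edge shift of $M$. The graph is strongly connected, has period $\ell$, and
has at most $3d\ell$ vertices.

Take $G=G(A)$. If the instance has a solution, then $X_G$ is conjugate to the vertex shift of
$G(N\cdot A(C_*))$, which has at most $3(n+4)\ell$ vertices.

Now let $X_H$ be any vertex shift conjugate to $X_G$. After unused vertices are discarded,
$H$ is strongly connected of period $\ell$. The $\ell$-th power of its adjacency matrix has
$\ell$ diagonal blocks, one for each cyclic class. Counting periodic points shows that each
block has the nonzero spectrum of $A$. If the instance has no solution, each block has size
greater than $L$, so $H$ has more than $L\ell$ vertices. The ratio $L/(3(n+4))$ can be made
larger than any constant.
\end{proof}

\end{document}
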